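\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bd}{{\boldsymbol d}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bq}{{\boldsymbol q}}
\newcommand{\bs}{{\boldsymbol s}}
\newcommand{\kd}{\mathcal D}
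\newcommand{\kn}{\mathcal N}
\newcommand{\kz}{\mathcal Z}

\title{Real points of Nash equilibrium schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Nash equilibrium scheme of a generic game of format $\bd$ consists of $c(\bd)$ complex points. For every format, we determine how many of them can be real and how many can be totally mixed Nash equilibria. The only obstruction is the parity of the number of real points. In particular, the least number of real points is one if the Nim-sum of the integers $d_i-1$ vanishes, and zero otherwise. This sharpens the theorem of Abo, Portakal, and Sodomaco that the real part of the Nash discriminant variety has codimension one: it contains a wall between any two consecutive admissible numbers of real points. The case of boundary formats answers a question of Ranestad, Seigal, and Wang on real linear sections of Segre--Veronese varieties.
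\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a game in normal form with $n\ge2$ players and format $\bd=(d_1,\ldots,d_n)$, where $2\le d_1\le\cdots\le d_n$. At a totally mixed Nash equilibrium, each player is indifferent among their pure strategies. These multilinear conditions define the \emph{Nash equilibrium scheme} $\kz_X\subset\prod_i\PP^{d_i-1}$. A game is \emph{generic} if $\kz_X$ is finite and reduced. The number of complex points of $\kz_X$ is then
\[
c(\bd)=\text{the coefficient of }\prod_{i=1}^n h_i^{d_i-1}\text{ in }\prod_{i=1}^n\Big(\sum_{j\ne i}h_j\Big)^{d_i-1}.
\]
McKelvey and McLennan \cite{MM97} showed that all of these points can be totally mixed Nash equilibria. The number $c(\bd)$ is positive exactly for the \emph{balanced} formats, those with $d_n-1\le\sum_{i<n}(d_i-1)$.

For a balanced format, the nongeneric games form the \emph{Nash discriminant variety} $\Delta(\bd)$ of Abo, Portakal, and Sodomaco \cite{APS25}. They proved that the real part of $\Delta(\bd)$ has codimension one when $n\ge3$ \cite[Theorem~3.7]{APS25}. Their proof exhibits two different chambers of its complement: one where $\kz_X$ has $c(\bd)$ real points, and one where it has at most $c(\bd)-2$.

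Much has since been learned over $\C$. Pratt, Sodomaco, and Sturmfels \cite{PSS26} bounded the degree of $\Delta(\bd)$ using multigraded Hurwitz forms. Neuhaus, Portakal, Sodomaco, and Tung \cite{NPST26}, building on work of Pokidkin \cite{Pok25}, found all its irreducible components together with their codimensions and degrees. Its singular locus in format $(2,3,3)$ is studied in \cite{KKV26}, and the Galois group of a generic binary game in \cite{OR26}. These results do not determine which numbers of real points occur in the chambers. We settle this question for all formats.

\begin{theorem*}[Theorem~\ref{thm:main}]
There is a generic real game $X$ of format $\bd$ such that $\kz_X$ has exactly $r$ real points and $X$ has exactly $m$ totally mixed Nash equilibria if and only if
\[
0\le m\le r\le c(\bd)\qquad\text{and}\qquad r\equiv c(\bd)\pmod 2 .
\]
For every such $r<c(\bd)$, the real part of $\Delta(\bd)$ contains a smooth wall of codimension one with $r$ real points on one side and $r+2$ on the other. In particular, its complement has at least $\lfloor c(\bd)/2\rfloor+1$ connected components.
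\end{theorem*}

Almost all of the work goes into the lower end of this range. Recall that the \emph{Nim-sum} of nonnegative integers is obtained by adding their binary expansions without carrying.

\begin{theorem*}[Theorem~\ref{thm:min}]
The least number of real points of the Nash equilibrium scheme of a generic real game of format $\bd$ is $1$ if the Nim-sum of $d_1-1,\ldots,d_n-1$ is zero, and $0$ otherwise.
\end{theorem*}

The closest earlier work over $\R$ concerns linear sections. Ranestad, Seigal, and Wang \cite{RSW24} showed that the numbers of real points in finite transversal linear sections of a Segre--Veronese variety form a progression of step two ending at the degree. They proved that it starts at zero if one of the embedding degrees is even or if two of the factors have odd dimension. They asked where it starts in the remaining cases \cite[Question~1.11]{RSW24}. Games of boundary format give the answer.

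\begin{theorem*}[Theorem~\ref{thm:segre}]
For a Segre--Veronese variety $V$, every integer $r$ with $0\le r\le\deg V$ and $r\equiv\deg V\pmod 2$ is the number of real points of a transversal real linear section of complementary dimension.
\end{theorem*}

Our construction treats the binary digits of the integers $d_i-1$ one at a time. For the digit $K=2^l$ one would like to use a real division algebra of dimension $K$, which does not exist when $K>8$. In Section~\ref{sec:tools} we obtain a substitute: a multiplication on $\R^K$ whose pairs of zero divisors avoid any prescribed semialgebraic set of dimension at most $K$. It is a degeneration of a product of polynomials of the kind used by Milgram \cite{Mil67} and Lam \cite{Lam68} to immerse projective spaces. In Section~\ref{sec:main} we use it to add players in pairs without creating new real points, and we then prove the three theorems.

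\section{Games, flags, and polynomials}\label{sec:tools}

\subsection{General notations}

Set $k_i\coloneqq d_i-1$, $\bk\coloneqq(k_1,\ldots,k_n)$, and $D\coloneqq|\bk|=\sum_ik_i$. For the sake of induction, we allow $k_i=0$ and any finite set of players, and we do not order the $k_i$. We identify $\R^{k+1}$ with the space of real polynomials in $z$ of degree at most $k$. The inner product for which the monomials are orthonormal is denoted by $\langle\cdot,\cdot\rangle$. The group $\GL\coloneqq\prod_i\GL_{k_i+1}(\R)$ acts transitively on $P\coloneqq\prod_i\RP^{k_i}$.

Let $H$ be the space of tuples $f=(f_1,\ldots,f_n)$ of multilinear maps
\[
f_i\colon\prod_{j\ne i}\R^{k_j+1}\to\R^{k_i}.
\]
These are the real global sections of the vector bundle $E$ of \cite{APS25}. Taking payoff differences is a surjective linear map from real games to $H$, and $\kz_X$ is the zero scheme of the image of $X$ \cite[Proposition~2.7]{APS25}. The totally mixed Nash equilibria are the zeros that lie in the product of the open probability simplices. We therefore work in $H$, where the generic sections form a dense open subset.

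Given multilinear maps $F_1,F_2,\ldots$, each depending on some of the variables $x_1,\ldots,x_n$, we write $Z(F_1,F_2,\ldots)\subset P$ for their common \emph{real} zero set. A zero of $N$ equations on an $N$-dimensional manifold is \emph{simple} if the Jacobian matrix is invertible there.

For $\bp\in\Z^n$ with $0\le p_i\le k_i$, define
\[
\Lambda_\bp\coloneqq\{x\in P\mid \deg x_i\le p_i\text{ for all }i\},\qquad
\Lambda^\bp\coloneqq\{x\in P\mid z^{p_i}\text{ divides }x_i\text{ for all }i\}.
\]
Thus $\Lambda_\bp$ has dimension $|\bp|$ and $\Lambda^\bp$ has codimension $|\bp|$. Let $\Lambda_\bp^\circ\subset\Lambda_\bp$ be the open cell where $\deg x_i=p_i$ for all $i$, and let
\[
\Sigma_N\coloneqq\bigcup_{|\bp|\le N}\Lambda_\bp .
\]
Near a point of $\Lambda_\bp^\circ$, the set $\Sigma_{|\bp|}$ coincides with $\Lambda_\bp$. We use the same notation in every product of real projective spaces.

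Dimensions are those of semialgebraic sets \cite[Section~2.8]{BCR98}, and a set of negative dimension is empty. Two standard principles are used throughout.

\smallskip\noindent\emph{General position.} Let $Y\subset P$ be semialgebraic. A general multilinear map $F$ in a prescribed set of variables with values in $\R^N$ satisfies $\dim(Y\cap Z(F))\le\dim Y-N$. If $Y,Y'$ are semialgebraic subsets of $P$ or of a real Grassmannian, then a general linear transformation $g$ satisfies $\dim(Y\cap gY')\le\dim Y-\operatorname{codim}Y'$. Both facts follow by computing the dimension of the incidence set. Here ``general'' means outside a nowhere dense semialgebraic set, so these inequalities can be achieved by arbitrarily small perturbations.

\smallskip\noindent\emph{Stability.} By compactness, an empty intersection of zero sets and translates of closed sets stays empty under small perturbations of the equations and of the translations. By compactness and the implicit function theorem, the property of having exactly one zero, which is simple, is also preserved.

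\subsection{Degenerations}

For $t>0$, let $\lambda_t\in\GL$ act on each factor by $x(z)\mapsto x(tz)$. It also acts on the Grassmannian of lines in $\RP^k$. For $0\le p<q\le k$, let $\Omega_{p,q}$ be the set of lines in $\Lambda_q$ that meet $\Lambda_p$, and let $\Omega^{p,q}$ be the set of lines in $\Lambda^p$ that meet $\Lambda^q$. The codimension of $\Omega^{p,q}$ is $p+q-1$. The next lemma is the classical degeneration of the diagonal to products of opposite Schubert varieties.

\begin{lemma}\label{lem:limit}
Let $t_\nu\to\infty$.
\begin{enumerate}
\item If $x_\nu\to x$ and $\lambda_{t_\nu}x_\nu\to y$ in $P$, then $x\in\Lambda_\bp$ and $y\in\Lambda^\bp$ for some $\bp$.
\item If $L_\nu\to L$ and $\lambda_{t_\nu}L_\nu\to L'$ are lines in $\RP^k$, then $L\in\Omega_{p,q}$ and $L'\in\Omega^{p,q}$ for some $p<q$.
\item Let $Z,Y\subset P$ be closed. Suppose that, for every $\bp$, either $Z\cap\Lambda_\bp$ or $Y\cap\Lambda^\bp$ is empty. Then $\lambda_tZ\cap Y=\emptyset$ for all large $t$. The same holds in the Grassmannian, with $\Omega_{p,q}$ and $\Omega^{p,q}$.
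\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to treat one factor. Let $p=\deg x$. For $j<p$, the ratio of the coefficients of $z^j$ and $z^p$ in $x_\nu$ is bounded for large $\nu$, and $\lambda_{t_\nu}$ multiplies it by $t_\nu^{j-p}$. Hence $y\in\Lambda^p$.

(2) Span $L_\nu$ by vectors $a_\nu,b_\nu$ that are orthogonal for both $\langle\cdot,\cdot\rangle$ and $\langle\lambda_{t_\nu}\cdot,\lambda_{t_\nu}\cdot\rangle$. Along a subsequence, the points $a_\nu,b_\nu,\lambda_{t_\nu}a_\nu,\lambda_{t_\nu}b_\nu$ converge to points $a,b,a',b'$. By orthogonality, $a,b$ span $L$ and $a',b'$ span $L'$. Say $p=\deg a\le q=\deg b$. The proof of (1) gives $a'\in\Lambda^p$ and $b'\in\Lambda^q$. If $p<q$, the pair $(p,q)$ works. If $p=q$, then $q\ge1$ and the pair $(q-1,q)$ works.

(3) This follows from (1) and (2) by compactness.
\end{proof}

\begin{lemma}\label{lem:sum}
Given finitely many pairs $(Z,Z')$ of closed subsets of $P$, there is $g\in\GL$ with the following property for each pair and each $\bq$. If $gZ\cap Z'$ meets $\Lambda_\bq$, then $\bq=\bp+\bp'$, where $Z$ meets $\Lambda_\bp$ and $Z'$ meets $\Lambda_{\bp'}$.
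\end{lemma}

\begin{proof}
For $\varepsilon>0$, let $h\in\GL$ act by $x(z)\mapsto x(1+\varepsilon z)$. In one factor, $h\Lambda^p\cap\Lambda_q$ is empty if $p>q$. Otherwise it equals $(1+\varepsilon z)^p\Lambda_{q-p}$, which tends to $\Lambda_{q-p}$ as $\varepsilon\to0$. Fix $\varepsilon$ so small that each $Z'$ meets $h\Lambda^\bp\cap\Lambda_\bq$ only if it meets $\Lambda_{\bq-\bp}$. If $\bq$ has no decomposition as in the statement, then Lemma~\ref{lem:limit}(3) applies to $Z$ and $Y=h^{-1}(Z'\cap\Lambda_\bq)$. Thus $g=h\lambda_t$ works for large $t$.
\end{proof}

\subsection{Nonsingular bilinear maps}

The following product is a version of the nonsingular bilinear maps of Milgram and Lam \cite{Mil67,Lam68}. We prove it in the form that we need.

\begin{lemma}\label{lem:star}
There are skew-symmetric bilinear forms $\omega_1,\omega_2,\ldots$ on $\R[z]$ such that the product
\[
x*y\coloneqq\langle x,y\rangle+\sum_{e\ge1}\omega_e(x,y)\,z^e
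\]
has the following properties for all nonzero $x,y$.
\begin{enumerate}
\item If $\omega_e(x,y)=0$ for all $e\ge1$, then $x$ and $y$ are proportional.
\item $x*y\ne0$ and $\deg(x*y)\le\deg x+\deg y$.
\item If $K$ is a power of two, $\deg x<K$, $\deg y<K$, and $\deg x+\deg y\le K$, then $\deg(x*y)<K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\in\{1,2,4,\ldots\}$, write $x=\sum_{a=0}^{m-1}z^ax_{m,a}(z^m)$ and set
\[
Q_m(x,y)\coloneqq\sum_{a=0}^{m-1}x_{m,a}(s)\,y_{m,a}(-s)\in\R[s].
\]
Each $e\ge1$ is uniquely $mj$ with $m$ a power of two and $j$ odd. Let $\omega_e(x,y)$ be the coefficient of $s^j$ in $Q_m(x,y)$. Exchanging $x$ and $y$ replaces $s$ by $-s$, so $\omega_e$ is skew-symmetric. We have $\deg Q_m(x,y)\le\lfloor\deg x/m\rfloor+\lfloor\deg y/m\rfloor$. Hence $\omega_e(x,y)=0$ for $e>\deg x+\deg y$, and $\omega_K(x,y)=0$ if both degrees are less than $K$. This gives the degree bounds in (2) and (3).

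Under the hypothesis of (1), every $Q_m(x,y)$ is an even polynomial. We show by induction that $y/x\in\R(z^m)$ for every power of two $m$. Suppose that $y=\rho(z^m)x$ with $\rho\in\R(s)$. As $1,z,\ldots,z^{m-1}$ is a basis of $\R(z)$ over $\R(z^m)$, we get $y_{m,a}=\rho\,x_{m,a}$, and so
\[
Q_m(x,y)=\rho(-s)\,Q_m(x,x).
\]
The polynomial $Q_m(x,x)$ is even. It is nonzero, since it equals $\sum_a|x_{m,a}(s)|^2$ on the imaginary axis. Therefore $\rho$ is even, that is, $y/x\in\R(z^{2m})$. A rational function lying in all these fields is constant, which proves (1). Finally, nonzero proportional vectors are not orthogonal, so $x*y\ne0$.
\end{proof}

By induction, (2) and (3) extend to products of any number of factors, taken in a fixed order and bracketed from the left. The empty product is $1$. From now on, $K$ denotes a power of two, possibly $K=1$.

\begin{lemma}\label{lem:mult}
Let $Y\subset\RP^{K-1}\times\RP^{K-1}$ be closed and semialgebraic with $\dim Y\le K$. There is a bilinear map $M\colon\R^K\times\R^K\to\R^K$ with no zero on $Y$.
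\end{lemma}

\begin{proof}
By Lemma~\ref{lem:star}, the map $M_0(x,y)\coloneqq x*y\bmod z^K$ has no zero on $\Sigma_K$. A general translate $gY$ misses every $\Lambda^\bp$ with $|\bp|>K$. By Lemma~\ref{lem:limit}(3), we have $\lambda_tZ(M_0)\cap gY=\emptyset$ for large $t$. Take $M=M_0\circ\lambda_t^{-1}g$.
\end{proof}

We need a second statement of this type. Let $\Pi\coloneqq\RP^{2K-1}$. For $u\in\R^{2K}$, write $u=u'+z^Ku''$ with $u',u''\in\R^K$, and define
\[
A\coloneqq\{(u,v)\in\Pi^2\mid u'\wedge v'=0,\ \langle u,v\rangle=0\}.
\]
Over $\C$, the condition $u'\wedge v'=0$ defines an irreducible variety of codimension $K-1$ on which $\langle u,v\rangle$ does not vanish identically. So $A$ has codimension at least $K$, although it is in general given by more than $K$ equations. The next lemma lets us treat $A$ as if it were given by $K$ equations.

\begin{lemma}\label{lem:replace}
Let $B$ be a translate of $A$ under $\GL_{2K}(\R)^2$. Let $Y_1,Y_2\subset\Pi^2$ be closed semialgebraic sets with $\dim Y_1\le K$, $\dim Y_2\le2K$, and $Y_1\cap B=\emptyset$. There are bilinear maps $\mu_1,\mu_2\colon\R^{2K}\times\R^{2K}\to\R^K$ such that $\mu_1$ has no zero on $Y_1$ and $(\mu_1,\mu_2)$ has no zero on $Y_2$.
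\end{lemma}

\begin{proof}
The conclusion is unchanged if we translate $Y_1$ and $Y_2$ simultaneously, so we may assume that $B=A$. Let $O\coloneqq\{\langle u,v\rangle=0\}\subset\Pi^2$. After a further small translation, $\dim(Y_a\cap O)\le aK-1$ for $a=1,2$. Each pair in $O$ spans a line in $\Pi$. Let $L_a$ be the compact set of lines spanned by the pairs in $Y_a\cap O$, so that $\dim L_a\le aK-1$.

The line spanned by $u,v$ lies in $\Omega^{0,K}$ exactly when $u'\wedge v'=0$. Hence $L_1$ misses $\Omega^{0,K}$. Choose a general $h\in\GL_{2K}(\R)$ near the identity. Then $hL_1$ still misses $\Omega^{0,K}$, and $hL_a$ misses $\Omega^{p,q}$ whenever $p+q>aK$.

Let $Z_a$ be the set of lines on which $\omega_1,\ldots,\omega_{aK-1}$ vanish. By Lemma~\ref{lem:star}(1) and (3), the set $Z_a$ misses $\Omega_{p,q}$ whenever $p+q\le aK$ and $q<aK$. Together with the preceding paragraph, this covers all pairs $0\le p<q\le2K-1$, for both values of $a$. So Lemma~\ref{lem:limit}(3) gives $\lambda_tZ_a\cap hL_a=\emptyset$ for large $t$. Set $\tilde\omega_e(u,v)\coloneqq\omega_e(\lambda_t^{-1}hu,\lambda_t^{-1}hv)$ and take
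\[
\mu_1=(\langle\cdot,\cdot\rangle,\tilde\omega_1,\ldots,\tilde\omega_{K-1}),\qquad
\mu_2=(\tilde\omega_K,\ldots,\tilde\omega_{2K-1}).\qedhere
\]
\end{proof}

\section{Real Nash equilibrium schemes and real Nash discriminants}\label{sec:main}

We first build a bilinear system in three variables. It supplies the induction step on the number of players in Section~\ref{subsec:digit}, where a single binary digit is treated. The digits are assembled in Section~\ref{subsec:min}.

\subsection{A system for three players}

The model for our construction is the following game.

\begin{example}
Let $\bd=(3,3,3)$, so that $c(\bd)=10$. View each strategy space $\R^3$ as $\C\oplus\R\subset\C^2$. Let $f_i$ be the Hermitian product of the strategies of the two players other than $i$, with values in $\C=\R^2$. There are no three pairwise orthogonal nonzero vectors in $\C^2$. Hence $f$ has no real zero, and neither does any nearby generic section.\hfill$\diamondsuit$
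\end{example}

\begin{proposition}\label{prop:three}
Let $J$ be a finite set. There are bilinear maps $\phi(u,w)$, $\psi(v,w)$, and $\chi_i(u,v)$ for $i\in J$, all from $\R^{2K}\times\R^{2K}$ to $\R^K$, with the following properties in $\Pi^3$. Here $\chi_I\coloneqq(\chi_i)_{i\in I}$.
\begin{enumerate}
\item If $Z(\phi,\psi)$ meets $\Lambda_\bp$ and $|\bp|\le2K$, then $\bp$ is a permutation of $(K,K,0)$.
\item For every nonempty $I\subset J$, the set $Z(\phi,\psi,\chi_I)$ misses $\Sigma_{(|I|+2)K}$.
\item For every $I\subset J$, if $Z(\chi_I)$ meets $\Lambda_\bp$, then $p_1+p_2\ge|I|K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma'$ be the union of the $\Lambda_\bp$ such that $|\bp|\le2K$ and $\bp$ is not a permutation of $(K,K,0)$. At each point of $\Sigma'$, at least two of $u'',v'',w''$ vanish. At each point of $\Sigma_{3K}\setminus\Lambda_{(K,K,K)}$, at least one of them vanishes.

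\smallskip\noindent\emph{Step 1: three translates of $A$.} For $\gamma\in\R$, let $A_\gamma$ be the translate of $A$ defined by
\[
(u'+\gamma u'')\wedge(v'+\gamma v'')=0,\qquad \langle u'+\gamma u'',v'+\gamma v''\rangle+\langle u'',v''\rangle=0 .
\]
Let $B_1,B_2,B_3\subset\Pi^3$ be given by $(u,w)\in A_{\gamma_1}$, $(v,w)\in A_{\gamma_2}$, and $(u,v)\in A_{\gamma_3}$, respectively. We claim that, for distinct and sufficiently small $\gamma_1,\gamma_2,\gamma_3$,
\begin{equation}\label{eq:empty}
B_1\cap B_2\cap\Sigma'=\emptyset,\qquad B_1\cap B_2\cap B_3\cap\Sigma_{3K}=\emptyset .
\end{equation}

The relation $A_\gamma$ is symmetric. A vector that is both parallel and orthogonal to a nonzero vector is zero, so
\begin{equation}\label{eq:infinity}
(u,v)\in A_\gamma\text{ and }v''=0\quad\Longrightarrow\quad u'=-\gamma u''\text{ and }u''\ne0 .
\end{equation}
On $B_1\cap B_2$, this excludes $u''=w''=0$ and $v''=w''=0$. It also excludes $u''=v''=0$, which would give $\gamma_1w''=\gamma_2w''$ with $w''\neq0$. The first equality in \eqref{eq:empty} follows.

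Next, consider a point of $B_1\cap B_2\cap B_3$ with $w''=0$. By \eqref{eq:infinity}, we have $u'=-\gamma_1u''$ and $v'=-\gamma_2v''$ with $u'',v''\ne0$. The equations of $B_3$ become
\[
\delta\,u''\wedge v''=0,\qquad(1+\delta)\langle u'',v''\rangle=0,\qquad\text{where }\delta\coloneqq(\gamma_3-\gamma_1)(\gamma_3-\gamma_2).
\]
This is impossible, as $0<|\delta|<1$. The cases $u''=0$ and $v''=0$ are symmetric.

It remains to consider $\Lambda_{(K,K,K)}$. By stability, it suffices to do so for $\gamma_1=\gamma_2=\gamma_3=0$. For $u=u'+az^K$ with $a\in\R$, define the unit vector
\[
\sigma(u)\coloneqq\frac{(2au',\,a^2-|u'|^2)}{a^2+|u'|^2}\in\R^{K+1}.
\]
Let $v=v'+bz^K$ and $(u,v)\in A$. Then $u'=\alpha e$ and $v'=\beta e$ for a unit vector $e$, and $\alpha\beta+ab=0$. So $(\beta,b)$ is proportional to $(a,-\alpha)$, and therefore $\sigma(v)=-\sigma(u)$. Three unit vectors cannot be pairwise antipodal. This proves \eqref{eq:empty}.

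\smallskip\noindent\emph{Step 2: replacing the translates by equations.} Move $B_2$ and $B_3$ by small general translations. Then \eqref{eq:empty} persists, and the compact set
\[
(B_2\cap\Sigma')\cup(B_2\cap B_3\cap\Sigma_{3K})
\]
has dimension at most $K$. Its projection $Y_1$ to the factors $(u,w)$ misses $A_{\gamma_1}$. Lemma~\ref{lem:replace}, with $Y_2=\emptyset$, gives a bilinear map $\phi$ with no zero on $Y_1$. Thus \eqref{eq:empty} holds with $Z(\phi)$ in place of $B_1$. After perturbing $\phi$ and $B_3$, the same argument replaces $B_2$ by $Z(\psi)$.

Let $N\coloneqq\max(|J|,2)$. For $1\le e\le N$, let $C_e$ be the projection of $Z(\phi,\psi)\cap\Sigma_{(e+2)K}$ to the factors $(u,v)$. After perturbing $\phi$ and $\psi$, we have $\dim C_e\le eK$. By \eqref{eq:empty}, property (1) holds and $C_1$ misses the translate of $A$ that defines $B_3$. Choose general bilinear maps $\mu_3,\ldots,\mu_N$ in $(u,v)$ with values in $\R^K$. Then
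\[
Y_2\coloneqq C_2\cup\bigcup_{e=3}^N\big(C_e\cap Z(\mu_3,\ldots,\mu_e)\big)
\]
has dimension at most $2K$. Apply Lemma~\ref{lem:replace} to $C_1$ and $Y_2$. We obtain $\mu_1,\mu_2$ such that $(\mu_1,\ldots,\mu_e)$ has no zero on $C_e$, for every $e\in\{1,\ldots,N\}$.

\smallskip\noindent\emph{Step 3: the maps $\chi_i$.} Put $\mu(\tau)\coloneqq\sum_{e=1}^N\tau^{e-1}\mu_e$ and $\chi_i\coloneqq\mu(\tau_i)$, for distinct real numbers $\tau_i$. Let $I\subset J$ have $e\ge1$ elements. The successive divided differences of $\mu$ at the nodes $(\tau_i)_{i\in I}$ are obtained from $\chi_I$ by an invertible linear transformation. They tend to $(\mu_1,\ldots,\mu_e)$ as the nodes tend to $0$. So, if all $\tau_i$ are small, then $\chi_I$ has no zero on $C_e$. This is (2). A small general perturbation of the $\chi_i$ preserves (2) and gives (3).
\end{proof}

\subsection{The leading binary digit}\label{subsec:digit}

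Suppose that $k_i<2K$ for all $i$. Let $S\coloneqq\{i\mid k_i\ge K\}$, and define $\bs$ by $s_i=K$ for $i\in S$ and $s_i=0$ otherwise. We now construct $K$ of the equations of each player in $S$.

\begin{proposition}\label{prop:digit}
There is a tuple $F=(F_i)_{i\in S}$ of multilinear maps $F_i\colon\prod_{j\ne i}\R^{k_j+1}\to\R^K$ such that:
\begin{enumerate}
\item if $|S|$ is odd, then $Z(F)\cap\Sigma_{|\bs|}$ is empty;
\item if $|S|$ is even, then $Z(F)\cap\Sigma_{|\bs|}$ is a single point, which lies in $\Lambda_\bs^\circ$ and is a simple zero of $F|_{\Lambda_\bs}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $|S|$. If $S$ is empty, then $\Sigma_0$ is a point and there is nothing to prove. If $S=\{i\}$, let $F_i$ be the $*$-product of the $x_j$ with $j\ne i$, reduced modulo $z^K$. It has no zero on $\Sigma_K$ by Lemma~\ref{lem:star}.

Now choose distinct $a,b\in S$. Let $T$ be the set of all other players, let $J\coloneqq S\cap T$, and let $\bs'$ be obtained from $\bs$ by setting the entries at $a$ and $b$ to zero.

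\smallskip\noindent\emph{Step 1: the old equations.} Let $F'=(F_i')_{i\in J}$ be given by the induction hypothesis for the players in $T$. For $I\subset J$, set $Z_I'\coloneqq Z(F_i'\mid i\in J\setminus I)\subset P$. After a small perturbation of $F'$, general position and the induction hypothesis give the following.
\begin{itemize}
\item[(a)] If $Z_I'$ meets $\Lambda_{\bp'}$, then $|\bp'|\ge(|J|-|I|)K$.
\item[(b)] If $Z_\emptyset'$ meets $\Lambda_{\bp'}$ and $|\bp'|\le|J|K$, then $|J|$ is even and $\bp'=\bs'$.
\end{itemize}

\smallskip\noindent\emph{Step 2: the new equations.} Take $\phi,\psi,\chi_i$ from Proposition~\ref{prop:three}. Let $w$ be the $*$-product of the $x_j$ with $j\in T$, reduced modulo $z^{2K}$. Define
\[
F_a\coloneqq\psi(x_b,w),\qquad F_b\coloneqq\phi(x_a,w),
\]
and regard $\chi_i$ as a function of $(x_a,x_b)$. Set $Z_I\coloneqq Z(F_a,F_b,\chi_I)\subset P$. We claim:
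\begin{itemize}
\item[(c)] If $Z_I$ meets $\Lambda_\bp$ and $|\bp|\le(|I|+2)K$, then $I=\emptyset$ and $|\bp|=2K$. Moreover, either $p_a=p_b=K$, or $p_j=K$ for some $j\in T$.
\end{itemize}
Indeed, let $x\in Z_I\cap\Lambda_\bp$ and $p_T\coloneqq\sum_{j\in T}p_j$. Proposition~\ref{prop:three}(3) gives $p_T\le2K$. By Lemma~\ref{lem:star}, applied with $2K$, the product defining $w$ is nonzero and has degree less than $2K$. So the reduction has no effect, $w\ne0$, and $\deg w\le p_T$. Proposition~\ref{prop:three}(2), applied to $(x_a,x_b,w)\in\Pi^3$, now gives $I=\emptyset$. By Proposition~\ref{prop:three}(1), the triple $(p_a,p_b,\deg w)$ is a permutation of $(K,K,0)$. Hence $|\bp|=2K$ and $\deg w=p_T$. If $p_T=0$, then $p_a=p_b=K$. If $p_T=K$, then Lemma~\ref{lem:star}(3) forces $p_j=K$ for some $j\in T$. This proves (c).

\smallskip\noindent\emph{Step 3: combining the two systems.} Let $g$ be given by Lemma~\ref{lem:sum} for the pairs $(Z_I,Z_I')$. Suppose that $gZ_I\cap Z_I'$ meets $\Lambda_\bq$ with $|\bq|\le|\bs|=(|J|+2)K$, and write $\bq=\bp+\bp'$ as in that lemma. By (a), we have $|\bp|\le(|I|+2)K$. By (c), we get $I=\emptyset$ and $|\bp|=2K$. By (b), it follows that $|J|$ is even and $\bp'=\bs'$. Then $p_j\le k_j-s_j<K$ for all $j\in T$, so (c) gives $p_a=p_b=K$.

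Replace $F_a,F_b,\chi_i$ by their compositions with $g^{-1}$, keeping the same notation. We have shown that
\begin{equation}\label{eq:choice}
Z_I\cap Z_I'\cap\Lambda_\bq\ne\emptyset\text{ and }|\bq|\le|\bs|\quad\Longrightarrow\quad |S|\text{ is even, }I=\emptyset,\text{ and }\bq=\bs .
\end{equation}
Consider the set
\[
W\coloneqq\Sigma_{|\bs|}\cap Z(F_a,F_b)\cap\bigcap_{i\in J}\big(Z(F_i')\cup Z(\chi_i)\big)=\Sigma_{|\bs|}\cap\bigcup_{I\subset J}(Z_I\cap Z_I').
\]
If $|S|$ is odd, then $W$ is empty. If $|S|$ is even, then $W=\Lambda_\bs\cap Z(F_a,F_b,F')$. On $\Lambda_\bs$, the equations $F'=0$ determine $(x_j)_{j\in T}$ uniquely. With these variables fixed, $F_a=0$ consists of $K$ linear equations for $x_b\in\RP^K$, and $F_b=0$ consists of $K$ linear equations for $x_a\in\RP^K$. After a small perturbation of $F_a$ and $F_b$, which preserves \eqref{eq:choice}, both linear systems have rank $K$. Then $W$ is a single point $x^*$. It is a simple zero of $(F_a,F_b,F')|_{\Lambda_\bs}$, since the Jacobian matrix is block triangular with invertible diagonal blocks. By \eqref{eq:choice}, we have $x^*\in\Lambda_\bs^\circ$ and $\chi_i(x^*)\ne0$ for all $i\in J$.

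\smallskip\noindent\emph{Step 4: replacing the unions by equations.} We replace each set $Z(F_i')\cup Z(\chi_i)$ in the definition of $W$ by a set $Z(F_i)$, one index at a time. If $|S|$ is odd, we keep $W$ empty. If $|S|$ is even, we keep the following property: $W$ is a single point $x^*\in\Lambda_\bs^\circ$, the remaining $\chi_j$ do not vanish at $x^*$, and $x^*$ is a simple zero on $\Lambda_\bs$ of the system formed by the $F_j$ already defined and the remaining $F_j'$. Both properties are stable under small perturbations of all the maps.

Let $i$ be the next index. Perturb the maps in the other $|S|-1$ conditions, each within its own set of variables, so that these conditions cut out a subset $Y\subset\Sigma_{|\bs|}$ of dimension at most $K$. The closure of the image of
\[
(F_i',\chi_i)\colon Y\setminus\big(Z(F_i')\cup Z(\chi_i)\big)\to\RP^{K-1}\times\RP^{K-1}
\]
has dimension at most $K$. Lemma~\ref{lem:mult} gives a bilinear map $M$ with no zero on this closure. If $|S|$ is even, we perturb $M$ so that, in addition, $M(\cdot,\chi_i(x^*))$ is invertible. Set
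\[
F_i\coloneqq M(F_i',\chi_i).
\]
The map $F_i'$ is multilinear in the variables indexed by $T\setminus\{i\}$, and $\chi_i$ is bilinear in $(x_a,x_b)$. So $F_i$ is multilinear in all variables except $x_i$, as required. By the choice of $M$, the zero set of $F_i$ on $Y$ is $Y\cap(Z(F_i')\cup Z(\chi_i))$, so the replacement does not change $W$. At $x^*$ we have $dF_i=M(dF_i',\chi_i(x^*))$, so the zero remains simple. When all indices have been treated, $F$ satisfies the proposition.
\end{proof}

\subsection{Games with at most one real point}\label{subsec:min}

\begin{theorem}\label{thm:min}
Let $\bk\in\Z_{\ge0}^n$. If the Nim-sum of $k_1,\ldots,k_n$ is nonzero, then some generic $f\in H$ has no real zero. If it is zero, then some generic $f\in H$ has exactly one real zero, and every $f\in H$ has at least one.
\end{theorem}

\begin{proof}
We construct $f\in H$ with no real zero in the first case, and with exactly one real zero, which is simple, in the second. This suffices, because a small perturbation makes $f$ generic. In the second case it follows that $c(\bd)$ is odd, since nonreal zeros come in conjugate pairs. Every generic section then has a real zero, and by compactness so does every section.

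We use induction on $|\bk|$, the case $|\bk|=0$ being trivial. Let $K$ be the largest power of two with $K\le\max_ik_i$, and take $S$, $\bs$, and $F$ as in Proposition~\ref{prop:digit}. The Nim-sum of $\bk$ is zero if and only if $|S|$ is even and the Nim-sum of $\bk-\bs$ is zero.

Division of $x_i$ by $z^{s_i}$ identifies $\Lambda^\bs$ with $\prod_i\RP^{k_i-s_i}$. On this space, take the section given by the induction hypothesis for $\bk-\bs$. Extend it to a tuple $G$ of multilinear maps $G_i\colon\prod_{j\ne i}\R^{k_j+1}\to\R^{k_i-s_i}$. It consists of $D-|\bs|$ equations, so after a small perturbation
\begin{equation}\label{eq:G}
Z(G)\cap\Lambda^\bp=\emptyset\quad\text{whenever }|\bp|>|\bs| .
\end{equation}
For $t>0$, the equations $F$ and $G\circ\lambda_t$ together form a section $f^{(t)}\in H$.

Suppose that $x_\nu\in Z(f^{(t_\nu)})$ with $t_\nu\to\infty$. Pass to a subsequence along which $x_\nu\to x$ and $\lambda_{t_\nu}x_\nu\to y$. By Lemma~\ref{lem:limit}(1), there is $\bp$ with
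\[
x\in Z(F)\cap\Lambda_\bp,\qquad y\in Z(G)\cap\Lambda^\bp .
\]
By \eqref{eq:G}, we have $|\bp|\le|\bs|$. Proposition~\ref{prop:digit} shows that $|S|$ is even and $\bp=\bs$. Thus $G$ has a zero on $\Lambda^\bs$, and the Nim-sum of $\bk-\bs$ is zero. Consequently, if the Nim-sum of $\bk$ is nonzero, then $f^{(t)}$ has no real zero for large $t$.

Assume now that the Nim-sum of $\bk$ is zero, and let $o\coloneqq(z^{s_1},\ldots,z^{s_n})$. The zero of $F$ on $\Lambda_\bs$ lies in $\Lambda_\bs^\circ$, so an element of $\GL$ preserving all $\Lambda_\bp$ moves it to $o$. By \eqref{eq:G}, the zero of $G$ on $\Lambda^\bs$ lies in no smaller $\Lambda^\bp$, so an element of $\GL$ preserving all $\Lambda^\bp$ moves it to $o$. We make these two changes of coordinates, separately in $F$ and in $G$, before forming $f^{(t)}$. Then $o$ is a zero of $f^{(t)}$ for all $t$. By the preceding paragraph, for every neighborhood $U$ of $o$ and all large $t$, each $x\in Z(f^{(t)})$ satisfies $x\in U$ and $\lambda_tx\in U$.

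Use the affine chart in which the coefficient of $z^{s_i}$ in $x_i$ is $1$. Let $\xi$ collect the coefficients of lower degree and $\eta$ those of higher degree. Then $\Lambda_\bs=\{\eta=0\}$ and $\Lambda^\bs=\{\xi=0\}$, so $\partial F/\partial\xi$ and $\partial G/\partial\eta$ are invertible at $o$. By the implicit function theorem, there are $U$ and $C>1$ such that
\[
|\xi|\le C|\eta|\ \text{ on }Z(F)\cap U,\qquad |\eta|\le C|\xi|\ \text{ on }Z(G)\cap U,
\]
and such that the same inequalities hold on $\ker dF_o$ and $\ker dG_o$, respectively. In this chart, $\lambda_t$ is a linear map $(\xi,\eta)\mapsto(\tilde\xi,\tilde\eta)$ with $|\tilde\xi|\le|\xi|/t$ and $|\tilde\eta|\ge t|\eta|$ for $t\ge1$. For large $t$, every real zero of $f^{(t)}$ and every vector in the kernel of its differential at $o$ therefore satisfies
\[
t|\eta|\le|\tilde\eta|\le C|\tilde\xi|\le C|\xi|/t\le C^2|\eta|/t .
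\]
For $t>C$ this forces $\eta=0$, and then $\xi=0$. Hence $o$ is the only real zero, and it is simple.
\end{proof}

\subsection{The real part of the Nash discriminant variety}

Let $\kd\subset H$ be the closed semialgebraic set of sections with a real zero that is not simple. The corresponding games lie in the real part of $\Delta(\bd)$. The number of real zeros is locally constant on $H\setminus\kd$. The next lemma is the analogue for games of the wall-crossing argument for linear sections in \cite[Section~2]{RSW24}. A separate proof is needed because $E$ is not very ample.

\begin{lemma}\label{lem:wall}
Assume that $c(\bd)>0$. Outside a closed semialgebraic subset of codimension at least two in $H$, the set $\kd$ is a smooth hypersurface, its points have finitely many real zeros, and the number of real zeros changes by $0$ or $\pm2$ across it.
\end{lemma}

\begin{proof}
The set $\Gamma\coloneqq\{(f,x)\in H\times P\mid f(x)=0\}$ is a vector bundle over $P$. It is thus a connected real analytic manifold of dimension $\dim H$. The projection $\pi\colon\Gamma\to H$ is proper, and its critical set $R$ consists of the zeros that are not simple. By \cite[Theorem~4.1]{MM97}, or \cite[Lemma~3.5]{APS25}, some generic section has $c(\bd)$ real zeros. Hence $R\ne\Gamma$, and $\dim R\le\dim H-1$. If $Z(f)$ is infinite, then $R\cap\pi^{-1}(f)$ has positive dimension. Such sections $f$ therefore form a set of codimension at least two.

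By semialgebraic cell decomposition, we can remove a closed set of codimension at least two so that the following holds. The set $\kd=\pi(R)$ is a smooth hypersurface, $Z(f)$ is finite for $f\in\kd$, and the nonsimple real zeros of $f$ are locally smooth functions of $f\in\kd$.

Let $x=x(f)$ be such a zero. Differentiating $f(x(f))=0$ in an affine chart gives $\dot f(x)\in\operatorname{im}df_x$ for all $\dot f\in T_f\kd$. Evaluation at $x$ maps $H$ onto $\R^D$. So $df_x$ has corank exactly one, and
\begin{equation}\label{eq:tangent}
T_f\kd=\Big\{\dot f\in H\ \Big|\ \sum_i\ell_i(\dot f_i(x))=0\Big\},
\end{equation}
where $(\ell_1,\ldots,\ell_n)\ne0$ annihilates $\operatorname{im}df_x$. Choose $i$ with $\ell_i\ne0$. On the $i$th summand of $H$, the functional in \eqref{eq:tangent} is the rank-one tensor $\ell_i\otimes\bigotimes_{j\ne i}x_j$. A second nonsimple real zero $y$ would give a proportional functional, so $y_j=x_j$ for all $j\ne i$. Each equation is linear in $x_i$ or independent of it, so $f$ would vanish on the line through $x$ and $y$. As $Z(f)$ is finite, $x$ is the only nonsimple real zero.

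Let $L\subset H$ be a line through $f$ transversal to $\kd$. By \eqref{eq:tangent}, the set $\pi^{-1}(L)$ is a smooth analytic curve near $(f,x)$. The function $\pi$ is not constant on it, so it has the form $\tau\mapsto\pm\tau^e$ in a local coordinate. Along $L$, the number of real zeros near $x$ thus changes by $0$ or $\pm2$. The other real zeros are simple and persist.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $\bd\in\Z_{\ge2}^n$.
\begin{enumerate}
\item There is a generic real game $X$ of format $\bd$ such that $\kz_X$ has exactly $r$ real points and $X$ has exactly $m$ totally mixed Nash equilibria if and only if $0\le m\le r\le c(\bd)$ and $r\equiv c(\bd)\pmod2$.
\item Let $0\le r<c(\bd)$ and $r\equiv c(\bd)\pmod2$. The real part of $\Delta(\bd)$ contains a smooth submanifold of codimension one such that, for generic games near it, $\kz_X$ has $r$ real points on one side and $r+2$ on the other. It can be chosen so that all these points are totally mixed Nash equilibria.
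\end{enumerate}
\end{theorem}

\begin{proof}
The conditions in (1) are necessary because nonreal points come in conjugate pairs. If $c(\bd)=0$, there is nothing more to prove, so assume that $c(\bd)>0$.

Join a generic section with at most one real zero (Theorem~\ref{thm:min}) to a generic section with $c(\bd)$ real zeros by a segment. After a small perturbation of its endpoints, the segment avoids the exceptional set of Lemma~\ref{lem:wall} and crosses $\kd$ transversally at finitely many points. By that lemma, every admissible $r$ occurs on an open subset of $H$. Moreover, for $r<c(\bd)$, one of the crossings leads from $r$ to $r+2$.

At such a crossing, $Z(f)$ is finite. In each factor of $P$, choose an affine chart containing the projection of $Z(f)$, and a simplex in this chart containing the projection in its interior. An element of $\GL$ maps these simplices to the probability simplices. After this change of coordinates, all real zeros of $f$ and of nearby sections are totally mixed Nash equilibria. This proves (2).

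To finish (1), we check that distinct real zeros $x,y$ of a general section satisfy $x_1\ne y_1$. They cannot differ in exactly one factor, since the section would then vanish on a line. If they differ in at least two factors, then $\bigotimes_{j\ne i}x_j$ and $\bigotimes_{j\ne i}y_j$ are linearly independent for every $i$. Vanishing at both points then imposes $2D$ independent linear conditions on $H$. The pairs with $x_1=y_1$ form a set of dimension $2D-k_1<2D$, so a general section vanishes at no such pair.

We may thus choose a generic $f$ with $r$ real zeros whose first coordinates are distinct. In the factors $2,\ldots,n$, choose simplices as above. In an affine chart of the first factor, a hyperplane strictly separates $m$ of the $r$ projected points from the others. Choose a large simplex with a facet on this hyperplane that contains those $m$ points in its interior. Mapping these simplices to the probability simplices gives the required game.
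\end{proof}

\begin{remark}
Theorem~\ref{thm:main}(2) contains \cite[Theorem~3.7]{APS25}, because $c(\bd)\ge2$ for every balanced format with $n\ge3$. Indeed, $c(\bd)$ counts the rearrangements of the word $1^{k_1}\cdots n^{k_n}$ that differ from it in every position. Let $k_n$ be the largest entry of $\bk$. If $2k_n<D$, the cyclic shifts by $k_n$ and $k_n+1$ are two such rearrangements. If $2k_n=D$, then $c(\bd)=k_n!/(k_1!\cdots k_{n-1}!)\ge2$.
\end{remark}

Theorem~\ref{thm:main} gives only a lower bound for the number of chambers, since two chambers may have the same number of real points.

\begin{problem}
For given $\bd$ and $r$, count the connected components of the set of generic real games whose Nash equilibrium scheme has $r$ real points.
\end{problem}

\subsection{Games of boundary format and Segre--Veronese varieties}

Let $V$ be the embedding of $\PP^{m_1}\times\cdots\times\PP^{m_l}$ by the forms of multidegree $(e_1,\ldots,e_l)$, where all $m_j,e_j\ge1$. Following \cite{RSW24}, let $\kn(V)$ be the set of numbers of real points in transversal intersections of $V$ with real linear spaces of complementary dimension. For a Segre variety with two factors, the condition $0\in\kn(V)$ amounts to the existence of a nonsingular bilinear map $\R^{m_1+1}\times\R^{m_2+1}\to\R^{m_1+m_2}$, which is the classical setting of \cite{Mil67,Lam68}.

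\begin{theorem}\label{thm:segre}
For every Segre--Veronese variety $V$,
\[
\kn(V)=\{r\mid 0\le r\le\deg V,\ r\equiv\deg V \pmod 2\}.
\]
\end{theorem}

\begin{proof}
By \cite[Proposition~1.4 and Theorem~1.10]{RSW24}, the set $\kn(V)$ consists of all integers of the parity of $\deg V$ between its minimum and $\deg V$. By the same theorem, it contains $0$ if some $e_j$ is even, and otherwise it contains $\kn(V_0)$, where $V_0$ is the Segre variety with the same factors. It therefore suffices to show that $\min\kn(V_0)\le1$.

Let $n=l+1$ and $\bk=(m_1,\ldots,m_l,\sum_jm_j)$. By Theorem~\ref{thm:min}, some generic $f\in H$ has at most one real zero. After a small perturbation, the $k_n=\dim V_0$ equations $f_n=0$ define a transversal linear section of $V_0$. At a real point of this section, the remaining equations of $f$ are $k_n$ real linear equations for $x_n\in\R^{k_n+1}$, so they have a nonzero solution. Every real point of the section thus extends to a real zero of $f$. Hence there is at most one such point.
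\end{proof}

\end{document}
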